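\documentclass[peerreview]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bsigma}{\bm{\sigma}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\sk}{\operatorname{sk}}

\begin{document}

\title{Permutation and Multi-permutation Deletion Codes Beyond the Gilbert--Varshamov Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
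\maketitle

\begin{abstract}
Up to lower-order terms, the least redundancy of a permutation code of length $n$ correcting a fixed number $t$ of deletions lies between $t\log n$ and $2t\log n$. The upper estimate is the Gilbert--Varshamov bound, whose code size had been improved only by a factor of order $\log n$. We first improve it by a factor of $n^{1-o(1)}$: for every fixed $t$, redundancy $(2t-1)\log n+O(\log\log n)$ suffices. The proof shows that, after hashing, each remaining conflict is confined to one small class of a canonical partition of the symbols.
Next, we give deterministic polynomial-time encoders and decoders with this redundancy. They use tables that are drawn at random once. With redundancy $(2t-1+\varepsilon)\log n$, for any fixed $\varepsilon>0$, the whole construction is deterministic. Earlier algebraic constructions need $(3t-1)\log n$ bits.
Finally, we obtain the same coefficient $2t-1$ for $t$ bursts of deletions and for regular multi-permutations, whatever the fixed burst length and multiplicity. We do not determine the optimal coefficient.
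\end{abstract}

\section{Introduction}
Permutations have served as codewords since the work of Slepian~\cite{slepian}. Much of the current interest comes from rank modulation for flash memories~\cite{jiang}, where data is stored in the relative order of the charges of $n$ cells. Farnoud, Skachek and Milenkovic~\cite{farnoud} brought the Ulam metric into this setting to model errors that displace one symbol by an arbitrary amount. Gabrys et al.~\cite{gabrys} studied the loss of cells and distinguished two kinds of deletions, according to whether the surviving symbols keep their values. In this paper they always do. Correcting $t$ such deletions is equivalent to having minimum Ulam distance greater than $t$.

The basic question is how large such a code can be. Levenshtein~\cite{lev92} answered it for $t=1$ with a perfect code of redundancy $\log n$. For fixed $t\ge2$, the sphere-packing bound shows that about $t\log n$ bits are necessary, and the Gilbert--Varshamov (GV) bound shows that about $2t\log n$ bits are sufficient. Wang, Nguyen, Chee and Vu~\cite{wang} enlarged the GV code size by a factor of order $\log n$, which leaves the coefficient $2t$ unchanged. They also mapped the Ulam metric into the Hamming metric and obtained codes of redundancy $(3t-1)\log n+o(\log n)$. Wu et al.~\cite{wu} recently gave systematic codes with polynomial-time algorithms and redundancy $4t\log n+O(1)$.

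Two related problems have received attention. One is the correction of bursts of deletions~\cite{chee}. The other replaces permutations by multipermutations, in which every symbol occurs $r$ times~\cite{multi}. The constructions in~\cite{wang} have redundancy about $(2t+tb-1)\log n$ for $t$ bursts of length at most $b$, and $2(r+2)t\log n$ for $t$ deletions in a multipermutation.

For binary words the same gap between $t$ and $2t$ goes back to Levenshtein~\cite{lev66}. Alon et al.~\cite{alon} gained a logarithmic factor in the code size. En Gad~\cite{engad} then proved that codes with coefficient $2t-1$ exist over every fixed alphabet, an analogue of Varshamov's bound~\cite{varshamov}. That theorem gives no efficient algorithms. It also does not cover permutations, whose alphabet grows with $n$ and which form an exponentially small part of $[n]^n$. On the algorithmic side, Bui et al.~\cite{bui} and Gabrys, Singhvi and Yaakobi~\cite{gsy} constructed polynomial-time binary codes at the GV coefficient $2t$.

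In this work we go below the GV coefficient for permutations, and we do so with polynomial-time algorithms. For every fixed $t$ we obtain redundancy
\[
(2t-1)\log n+O(\log\log n).
\]
The same bound holds for $t$ bursts of bounded length and for multipermutations of bounded multiplicity. The coefficient is optimal for $t=1$. For larger $t$ we do not close the gap: our results leave the optimal coefficient between $t$ and $2t-1$.

We use the successor mapping of~\cite{wang} and two ideas of En Gad~\cite{engad}. The first is to label a word by a random linear hash of its local features. The second is that, in a union bound over linearly independent conflicts, each overlap saves a factor of $n$. En Gad uses these ideas to show that most components of the conflict graph are bipartite. We replace that step by a different one. We attach to each permutation a partition of the symbols which is canonical, has small classes, and can be computed in polynomial time. A short checksum on the classes then resolves the remaining conflicts. Adding up the checksums of the classes is the standard way to color a Cartesian product of graphs~\cite{sabidussi}, and the small classes are in the spirit of Beck's approach to the local lemma~\cite{beck}. Our encoder also uses the seed recycling of~\cite{bui}, in which the choice of a hash function carries message bits.

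Section~\ref{sec:notation} fixes notation. Section~\ref{sec:gv} proves the new lower bound on the code size, and Section~\ref{sec:compute} makes its ingredients computable. Section~\ref{sec:codes} gives the encoder and decoder. Sections~\ref{sec:burst} and~\ref{sec:multi} treat bursts and multipermutations, and Section~\ref{sec:conclusion} concludes.

\section{Notation and Preliminaries}\label{sec:notation}
We write $[n]=\{1,\dots,n\}$ and let $\cS_n$ be the set of permutations of $[n]$. Logarithms are to base $2$. Implied constants may depend on the parameters that are declared fixed, but not on $n$. Throughout, $N=n+1$.

\subsection{Basic Definitions}
The Ulam distance $d_U(\bpi,\bsigma)$ of $\bpi,\bsigma\in\cS_n$ is $n$ minus the length of their longest common subsequence.

\begin{definition}[\cite{wang}]
For $\bpi\in\cS_n$, read $(\pi_1,\dots,\pi_n,N)$ as a cyclic sequence. The \emph{successor map} $f_{\bpi}\in\cS_N$ sends each symbol to the next one.
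\end{definition}

Starting at $N$ and applying $f_{\bpi}$ repeatedly spells out $\bpi$, so $\bpi\mapsto f_{\bpi}$ is injective. For $f,g\in\cS_N$ put
\[
D(f,g)=\{v\in[N]: f(v)\ne g(v)\}.
\]
Since $f$ and $g$ are bijections, they map $D(f,g)$ onto the same set.

Fix an auxiliary permutation $\gamma\in\cS_N$. It is the identity everywhere except in Section~\ref{sec:multi}. For $f\in\cS_N$, let $\Gamma_f$ be the graph on $[N]$ with the edges $\{v,f(v)\}$ and $\{v,\gamma(v)\}$. For $C\subseteq[N]$, let $\Gamma_f[C]$ be the induced subgraph.

\begin{definition}
An \emph{$\ell$-patch} of $f$ is a nonempty set $C$ of at most $\ell$ symbols such that $\Gamma_f[C]$ is connected. Distinct $f,g\in\cS_N$ are \emph{$(k,\ell)$-close} if $D(f,g)$ can be covered by at most $k$ $\ell$-patches of $f$, and also by at most $k$ $\ell$-patches of $g$.
\end{definition}

\begin{example}
Let $\bpi=(2,5,1,4,3,6)$ and $\bsigma=(2,1,4,3,5,6)$, so that $d_U(\bpi,\bsigma)=1$. Then $D(f_{\bpi},f_{\bsigma})=\{2,3,5\}$. This set is covered by the patches $\{2,5\},\{3\}$ of $f_{\bpi}$, and by the patches $\{3,5\},\{2\}$ of $f_{\bsigma}$. Three values change, but only two locations are chosen freely.
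\end{example}

\begin{lemma}\label{lem:count}
Let $f\in\cS_N$. At most $N^{\nu}16^{m}$ nonempty sets $C\subseteq[N]$ satisfy $|C|\le m$ and have at most $\nu$ components in $\Gamma_f[C]$.
\end{lemma}
\begin{IEEEproof}
List $\nu$ members of $C$, with repetitions allowed, so that every component is represented. Run a breadth-first search in $\Gamma_f[C]$ from this list. For each visited $v$, record which of $f(v),f^{-1}(v),\gamma(v),\gamma^{-1}(v)$ lie in $C$. Pad the record to $4m$ bits. The list and the record determine $C$.
\end{IEEEproof}

\subsection{Permutation Code}
A set $\cC\subseteq\cS_n$ is a \emph{$t$-deletion permutation code} if no sequence can be obtained from two distinct codewords by at most $t$ deletions. Equivalently, distinct codewords have Ulam distance greater than $t$. The redundancy of $\cC$ is $\log(n!/|\cC|)$, and $M(n,t)$ denotes the largest size of such a code. For fixed $t$,
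\begin{equation}\label{eq:known}
\Omega\left(\frac{n!\log n}{n^{2t}}\right)\le M(n,t)\le (n-t)!.
\end{equation}
The lower bound is~\cite[Theorem~1]{wang}. The upper bound holds because deleting the symbols $1,\dots,t$ is injective on a code.

\begin{lemma}\label{lem:ulam}
If $\bpi\ne\bsigma$ and $d_U(\bpi,\bsigma)\le t$, then $f_{\bpi}$ and $f_{\bsigma}$ are $(2t,2)$-close.
\end{lemma}
\begin{IEEEproof}
Let $T$ be a set of at most $t$ symbols whose removal makes $\bpi$ and $\bsigma$ equal. If none of $v,f_{\bpi}(v),f_{\bsigma}(v)$ lies in $T$, then $f_{\bpi}(v)$ and $f_{\bsigma}(v)$ both equal the successor of $v$ in the common cyclic sequence. Hence
\begin{equation}\label{eq:cover}
D(f_{\bpi},f_{\bsigma})\subseteq T\cup f_{\bpi}^{-1}(T)\cup f_{\bsigma}^{-1}(T).
\end{equation}
The sets $\{f_{\bpi}^{-1}(a),a\}$ and $\{f_{\bsigma}^{-1}(a)\}$, for $a\in T$, are $2$-patches of $f_{\bpi}$ that cover the right-hand side. The argument for $f_{\bsigma}$ is symmetric.
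\end{IEEEproof}

\section{Polynomial Improvement of the GV Bound}\label{sec:gv}
This section improves the lower bound in~\eqref{eq:known} by almost a factor of $n$.

\begin{theorem}\label{thm:gv}
For every fixed $t\ge1$,
\[
M(n,t)=\Omega\left(\frac{n!}{n^{2t-1}(\log n)^{20t}}\right).
\]
\end{theorem}

The proof works for $(k,\ell)$-close pairs in general. A permutation is close to $O(N^k)$ others, so a random label with about $N^k$ values would separate it from all of them. We use a label with only about $N^{k-1}$ values. Many conflicts then survive, but a given symbol is unlikely to take part in one. We show that the symbols split into small classes such that each surviving conflict changes only one class. We then separate the conflicts by a checksum whose size depends only on the size of the classes.

Fix integers $k\ge2$, $\ell\ge1$ and $R\ge1$. From now on, ``close'' means $(k,\ell)$-close and ``patch'' means $\ell$-patch. Put
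\[
s=k\ell,\qquad L=sR.
\]
Let $p$ be the least prime greater than $L$, so that $p\le2L$. Let $Q=2^{\rho}$ be the least power of two with
\begin{equation}\label{eq:Q}
Q\ge16\,N^{k-1+1/R}\,(4s^2R)^{4s}.
\end{equation}
Our labels will take
\begin{equation}\label{eq:S}
S:=Qp^{s}\le 32\,N^{k-1+1/R}\,(4s^2R)^{5s}
\end{equation}
values.

\subsection{Collisions and Closed Partitions}
A \emph{table} is a function $\xi:[N]\times[N]\to\F_2^{\rho}$. It defines a linear map on $N\times N$ binary matrices by
\[
H(z)=\sum_{v,a}z_{v,a}\,\xi(v,a).
\]
We identify $f\in\cS_N$ with the matrix that has a one at each entry $(v,f(v))$, and we add matrices modulo two. The nonzero rows of $f+g$ are exactly those in $D(f,g)$, and each contains two ones. For $U\subseteq[N]$, let $z|_U$ be $z$ with the rows outside $U$ set to zero.

\begin{definition}
A \emph{collision} is a close pair $(f,g)$ with $H(f)=H(g)$. It is \emph{primitive} if $H\bigl((f+g)|_U\bigr)\neq0$ for every nonempty proper subset $U$ of $D(f,g)$.
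\end{definition}

Both notions are symmetric in $f$ and $g$. For a partition $\cP$ of $[N]$, let
\[
\Omega(f,\cP)=\{g\in\cS_N: g(A)=f(A)\text{ for every class }A\text{ of }\cP\}.
\]
This set contains $f$, and it can only grow when classes are merged.

\begin{definition}
A partition $\cP$ is \emph{closed for $f$} if, for every primitive collision $(g,h)$ with $g\in\Omega(f,\cP)$, the set $D(g,h)$ lies in a single class of $\cP$.
\end{definition}

\begin{lemma}\label{lem:canonical}
For every $f\in\cS_N$ there is a partition $\cP(f)$ that is closed for $f$ and refines every partition closed for $f$. If $(f,g)$ is a primitive collision, then $\cP(f)=\cP(g)$, the set $D(f,g)$ lies in one class, and $f(A)=g(A)$ for every class $A$.
\end{lemma}
\begin{IEEEproof}
The partition with one class is closed for $f$. Let $\cP$ and $\cP'$ be closed for $f$, and let $\cP''$ consist of the nonempty intersections of their classes. Suppose that $(g,h)$ is a primitive collision with $g\in\Omega(f,\cP'')$. Then $g$ lies in both $\Omega(f,\cP)$ and $\Omega(f,\cP')$. So $D(g,h)$ lies in a class of $\cP$ and in a class of $\cP'$, and hence in a class of $\cP''$. Thus $\cP''$ is closed for $f$. Taking the common refinement of all closed partitions gives $\cP(f)$.

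Now let $(f,g)$ be a primitive collision. Since $f\in\Omega(f,\cP(f))$, the set $D(f,g)$ lies in one class. The bijections $f$ and $g$ agree outside this class, so $f(A)=g(A)$ for every class $A$. Therefore $\Omega(g,\cP(f))=\Omega(f,\cP(f))$, and $\cP(f)$ is closed for $g$. It follows that $\cP(g)$ refines $\cP(f)$. By symmetry the two are equal.
\end{IEEEproof}

\subsection{The Sketch}
Let $f\in\cS_N$, and let $v$ lie in the class $A$ of $\cP(f)$. Write $i_f(v)$ for the rank of $v$ in $A$, and $j_f(v)$ for the rank of $f(v)$ in $f(A)$. Both lie in $\{1,\dots,|A|\}$. Define $c(f)\in\F_p^{s}$ by
\[
c(f)_e=\sum_{v\in[N]}j_f(v)\,i_f(v)^e \bmod p,\qquad 0\le e<s.
\]
The \emph{sketch} of $f$ is $\sk_\xi(f)=(H(f),c(f))$. It takes at most $S$ values.

\begin{definition}
A table $\xi$ is \emph{good for $f$} if every collision $(f,g)$ is primitive and every class of $\cP(f)$ has at most $L$ symbols.
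\end{definition}

\begin{lemma}\label{lem:separate}
If $\xi$ is good for $f$, then $\sk_\xi(g)\ne\sk_\xi(f)$ for every $g$ close to $f$.
\end{lemma}
\begin{IEEEproof}
We may assume $H(f)=H(g)$, so that $(f,g)$ is a primitive collision. By Lemma~\ref{lem:canonical}, $f$ and $g$ have the same classes and the same images of these classes. Thus $i_f=i_g$, and $j_f(v)=j_g(v)$ exactly when $v\notin D(f,g)$. Hence
\[
c(f)_e-c(g)_e=\sum_{v\in D(f,g)}\bigl(j_f(v)-j_g(v)\bigr)\,i_f(v)^e,\qquad 0\le e<s.
\]
The set $D(f,g)$ is nonempty and lies in one class, of size at most $L<p$. So the numbers $i_f(v)$ in this sum are distinct modulo $p$, and the coefficients are nonzero modulo $p$. There are at most $s$ terms. A Vandermonde matrix with $s$ rows and at most $s$ distinct nodes has independent columns, so $c(f)\ne c(g)$.
\end{IEEEproof}

Note that $\xi$ need not be good for $g$.

\subsection{Most Tables Are Good}
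\begin{lemma}\label{lem:main}
Let the entries of $\xi$ be uniform in $\F_2^\rho$ and $2s^2R$-wise independent. For every $f\in\cS_N$, the table $\xi$ is good for $f$ with probability at least $7/8$.
\end{lemma}

\begin{IEEEproof}
We use the following fact twice. Suppose that $z_1,\dots,z_w$ are linearly independent matrices whose supports have at most $2s^2R$ entries in total. Then $H(z_1),\dots,H(z_w)$ are independent and uniform, so they all vanish with probability $Q^{-w}$.

\textbf{Step 1: collisions at $f$ are primitive.}
Let $g$ be close to $f$. Then $D(f,g)$ lies in a set $W$ with $|W|\le s$ that has at most $k$ components in $\Gamma_f[W]$. By Lemma~\ref{lem:count} there are at most $N^k16^s$ choices for $W$. Given $W$, there are at most $s!$ choices for $g$ and $2^s$ choices for a nonempty proper subset $U$ of $D(f,g)$.

If $U$ shows that $(f,g)$ is a non-primitive collision, then $H$ vanishes on both $(f+g)|_U$ and $(f+g)|_{D(f,g)\setminus U}$. These matrices are nonzero and have disjoint supports, so this has probability $Q^{-2}$. By~\eqref{eq:Q} and $k\ge2$, the probability that some collision $(f,g)$ is not primitive is at most
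\[
N^k(32s)^sQ^{-2}\le 1/256.
\]

\textbf{Step 2: a merging process.}
Fix $\xi$ for the moment, and let $\cP_0$ be the partition into singletons. If $\cP_{j-1}$ is not closed for $f$, choose a primitive collision $(g_j,h_j)$ with $g_j\in\Omega(f,\cP_{j-1})$ such that $D_j=D(g_j,h_j)$ meets at least two classes of $\cP_{j-1}$. Choose at most $k$ patches of $g_j$ that cover $D_j$, and let $W_j$ be their union, so that $|W_j|\le s$. Form $\cP_j$ by merging all classes that meet $W_j$. Put $z_j=g_j+h_j$. The number of classes decreases at each step, so the process ends with a partition closed for $f$.

The \emph{weight} of a class $A$ of $\cP_j$ is the number of $i\le j$ with $W_i\subseteq A$. By induction on $j$, a class of weight zero is a singleton. A class of positive weight is the union of the sets $W_i$ that it contains, and these sets are connected to one another through nonempty intersections.

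If no class ever reaches weight $R$, then all final classes have at most $L$ symbols. The same then holds for $\cP(f)$, which refines the final partition. Otherwise, stop when a class $C$ of weight $w\ge R$ first appears. At most $s$ classes are merged in one step, so
\[
R\le w\le 1+s(R-1)\le sR,\qquad |C|\le sw.
\]
Let $J$ be the set of the $w$ steps $j$ performed so far with $W_j\subseteq C$. For $j\in J$, every class of $\cP_{j-1}$ that meets $W_j$ is contained in $C$. We establish three properties.

\emph{(a) The matrices $z_j$, $j\in J$, are linearly independent, and $H(z_j)=0$.}
The second statement holds by the choice of $(g_j,h_j)$. Suppose that $z_j$ is a sum of matrices $z_i$ with $i<j$. The nonzero rows of each such $z_i$ lie in a single class of $\cP_{j-1}$. Let $A$ be a class of $\cP_{j-1}$ that meets $D_j$. Then $z_j|_A$ is a sum of some of the $z_i$, and so $H(z_j|_{A})=0$. But $A\cap D_j$ is a nonempty proper subset of $D_j$. This contradicts primitivity.

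\emph{(b) For $j\in J$, the matrix $z_j$ has at most $2s$ ones, all in $C\times f(C)$.}
Let $v\in D_j$ lie in the class $A$ of $\cP_{j-1}$. Then $g_j(v)\in f(A)\subseteq f(C)$. Also $h_j(D_j)=g_j(D_j)$ and $|D_j|\le s$.

\emph{(c) The graph $\Gamma_f[C]$ has at most $(k-1)w+1$ components.}
Start from the equivalence relation on $C$ whose blocks are these components. For each $j\in J$ in increasing order, join all blocks that meet $W_j$. At the end there is one block, by the description of classes above. It therefore suffices to show that $W_j$ meets at most $k$ blocks when its turn comes. We show that each of its patches lies in one block.

At that time, every class $A$ of $\cP_{j-1}$ that meets $W_j$ lies in one block. Indeed, $A$ is a singleton or a connected union of sets $W_i$ with $i\in J$ and $i<j$. Now consider an edge of $\Gamma_{g_j}$ with both ends in $W_j$. If it is $\{v,\gamma(v)\}$, then it is an edge of $\Gamma_f[C]$. Otherwise it is $\{v,g_j(v)\}$. Since $g_j\in\Omega(f,\cP_{j-1})$, we have $g_j(v)=f(u)$ for some $u$ in the same class of $\cP_{j-1}$ as $v$. Then $u$ and $v$ lie in one block, and $\{u,f(u)\}$ is an edge of $\Gamma_f[C]$. In both cases the two ends lie in one block. Patches are connected, so (c) follows.

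\textbf{Step 3: the union bound.}
By Step 2, if $\cP(f)$ has a class with more than $L$ symbols, then for some $w$ with $R\le w\le sR$ there exist:
\begin{itemize}
\item a set $C$ with $|C|\le sw$ and at most $(k-1)w+1$ components in $\Gamma_f[C]$;
\item $w$ linearly independent matrices in the kernel of $H$, each with at most $2s$ ones, all lying in $C\times f(C)$.
\end{itemize}
Apart from membership in the kernel, these conditions do not involve $\xi$. By Lemma~\ref{lem:count} there are at most $N^{(k-1)w+1}16^{sw}$ choices for $C$. Given $C$, each matrix has at most $(|C|^2+1)^{2s}\le(2s^2R)^{4s}$ choices. The $w$ matrices have at most $2s^2R$ ones in total, so a given independent $w$-tuple lies in the kernel with probability $Q^{-w}$. By~\eqref{eq:Q}, the probability of a class with more than $L$ symbols is at most
\[
\sum_{w=R}^{sR}N\left(\frac{N^{k-1}(4s^2R)^{4s}}{Q}\right)^{w}
\le\sum_{w\ge R}N^{1-w/R}\,16^{-w}\le\frac1{15}.
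\]
Finally, $1/15+1/256<1/8$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gv}]
Take $k=2t$, $\ell=2$ and $R=\lceil\log N\rceil$. Then $s=4t$ and $N^{1/R}\le2$, so~\eqref{eq:S} gives $S=O(n^{2t-1}(\log n)^{20t})$. By Lemma~\ref{lem:main} and averaging, some table $\xi$ is good for $f_{\bpi}$ for at least $7n!/8$ permutations $\bpi$. At least $7n!/(8S)$ of them have the same sketch. By Lemmas~\ref{lem:ulam} and~\ref{lem:separate}, they form a $t$-deletion permutation code.
\end{IEEEproof}

\section{Computing the Sketch}\label{sec:compute}
The definition of $\cP(f)$ refers to the set $\Omega(f,\cP)$, which may be exponentially large. However, a failure of closedness always has a certificate of bounded size. In this section $k$ and $\ell$ are fixed and $R\le\lceil\log N\rceil$.

\begin{lemma}\label{lem:compute}
Given $f$ and $\xi$, one can compute $\cP(f)$ and $\sk_\xi(f)$, and decide whether $\xi$ is good for $f$, in deterministic time polynomial in $N$.
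\end{lemma}
\begin{IEEEproof}
We first test whether a partition $\cP$ is closed for $f$. Let $(g,h)$ be a pair that violates closedness. Let $W$ be the union of the patches of $g$ and of $h$ that witness their closeness, so that $D(g,h)\subseteq W$ and $|W|\le2s$. The restrictions of $g$ and $h$ to $W$ have the following properties.
\begin{enumerate}
\item Both are injective, they have the same image, and $g(v)\in f(A)$ whenever $v\in W$ lies in the class $A$.
\item The chosen subsets of $W$ are patches of $g$ and of $h$, respectively, and each of the two families covers the set where the restrictions differ.
\item The pair satisfies the conditions on $H$ for a primitive collision, and the set where the restrictions differ meets at least two classes.
\end{enumerate}
All three can be checked from the restrictions alone.

Conversely, suppose that two maps on a set $W$ have these properties. By the first property, one can extend $g$ to a member of $\Omega(f,\cP)$, one class at a time. Put $h=g$ outside $W$. Then $h\in\cS_N$, and $(g,h)$ violates closedness. So an exhaustive search over the $N^{O(s)}$ possible certificates either proves that $\cP$ is closed or finds a set $D(g,h)$ that meets several classes.

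Now start from the partition into singletons. As long as the search finds such a set, merge the classes that meet it. The current partition $\cP$ always refines $\cP(f)$. Indeed, if it does so before a step, then $g\in\Omega(f,\cP)\subseteq\Omega(f,\cP(f))$, and hence $D(g,h)$ lies in one class of $\cP(f)$. After fewer than $N$ merges the partition is closed, and so it equals $\cP(f)$.

The sketch is computed directly from $\cP(f)$. To test goodness, inspect the class sizes and enumerate the polynomially many $g$ that are close to $f$.
\end{IEEEproof}

A single table need not be good for every $f$, so the encoder will choose from a list. Call a list $\cH$ of tables a \emph{good family} if, for every $f\in\cS_N$, at least half of its members are good for $f$.

\begin{lemma}\label{lem:family}
\begin{enumerate}
\item[(a)] If $R$ is fixed, a good family of polynomial size can be constructed in deterministic polynomial time.
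\item[(b)] For any $R\le\lceil\log N\rceil$, a list of $N^2$ independent, uniformly random tables is a good family with probability $1-2^{-\Omega(N^2)}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) Let $\lambda=\max\{\rho,\lceil2\log N\rceil\}$, so that $2^\lambda$ is polynomial in $N$. Fix an injection $\iota:[N]\times[N]\to\F_{2^\lambda}$ and a basis of this field over $\F_2$. To each polynomial $P$ over $\F_{2^\lambda}$ of degree less than $2s^2R$, associate the table whose entry $(v,a)$ consists of the first $\rho$ coordinates of $P(\iota(v,a))$. There are $2^{2s^2R\lambda}=N^{O(1)}$ such polynomials. For a uniformly chosen $P$, the entries are uniform and $2s^2R$-wise independent. Lemma~\ref{lem:main} then shows that the list is a good family.

(b) For a given $f$, the probability that at least half of the tables are not good is at most $2^{N^2}8^{-N^2/2}=2^{-N^2/2}$. Take a union bound over the $N!$ choices of $f$.
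\end{IEEEproof}

\section{Permutation Codes for Correcting $t$ Deletions}\label{sec:codes}
We now turn the sketch into codes with efficient algorithms.

\begin{theorem}\label{thm:codes}
Fix $t\ge1$, and let $n$ be sufficiently large.
\begin{enumerate}
\item[(a)] For every fixed $\varepsilon>0$, there is a $t$-deletion permutation code with redundancy at most $(2t-1+\varepsilon)\log n+O(\log\log n)$. Its construction, encoding and decoding take deterministic polynomial time.
\item[(b)] A randomized polynomial-time procedure outputs, with probability $1-2^{-\Omega(n^2)}$, the description of a $t$-deletion permutation code with redundancy at most $(2t-1)\log n+O(\log\log n)$. Given this description, encoding and decoding take deterministic polynomial time, and they are correct for every message and every pattern of at most $t$ deletions.
\end{enumerate}
\end{theorem}

We store the sketch in the relative order of the symbols $1,\dots,m$, for a small $m$. These symbols stay in whatever positions the message gives them. Protecting their order costs only $O(\log m)$ bits. The index of the table must be stored too, but it also carries message bits, as in~\cite{bui}.

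For later use we state the construction for a general channel. A \emph{$u$-deletion channel} is specified by a family of sets of positions that may be deleted. Each set has at most $u$ elements, and membership in the family is decidable in polynomial time.

\begin{lemma}\label{lem:encode}
Fix $k\ge2$, $\ell$ and $u$, and let $R\le\lceil\log N\rceil$. Consider a $u$-deletion channel such that any two distinct permutations with a common output have $(k,\ell)$-close successor maps. Given a good family $\cH$ of polynomial size, one can construct a code for this channel with redundancy at most
\[
(k-1+1/R)\log n+O(\log\log n).
\]
Construction, encoding and decoding take deterministic polynomial time.
\end{lemma}
\begin{IEEEproof}
\emph{The short code.} A \emph{tag} is a pair consisting of an index into $\cH$ and a sketch value. There are $|\cH|S=n^{O(1)}$ tags. Let $m>u$ be the least integer with $m!/m^{2u}\ge|\cH|S$. For large $n$, minimality gives
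\begin{equation}\label{eq:m}
m!\le m^{2u+1}|\cH|S .
\end{equation}
It follows that $m=O(\log n)$ and $m!=n^{O(1)}$. A ball of Ulam radius $u$ in $\cS_m$ has at most $m^{2u}$ elements. So the greedy algorithm finds a $u$-deletion code $\cT\subseteq\cS_m$ with exactly $|\cH|S$ codewords, in time polynomial in $n$. Identify the tags with the members of $\cT$.

\emph{Encoding.} Call $\bpi\in\cS_n$ \emph{normalized} if the symbols $1,\dots,m$ occur in it in increasing order. For $\btau\in\cS_m$, let $\btau\cdot\bpi$ be obtained from $\bpi$ by renaming $i$ as $\tau_i$ for every $i\le m$. If $\bpi$ is normalized, then the subsequence of $\btau\cdot\bpi$ on the symbols $[m]$ is $\btau$.

A message is a pair $(\bpi,j)$, where $\bpi$ is normalized and $1\le j\le\lceil|\cH|/2\rceil$. Such pairs can be ranked and unranked in polynomial time by enumerative coding~\cite{cover}. The encoder uses Lemma~\ref{lem:compute} to find the $j$-th table $\xi$ of $\cH$ that is good for $f_{\bpi}$. It takes the word $\btau\in\cT$ whose tag consists of the index of $\xi$ and $\sk_\xi(f_{\bpi})$. It outputs $\btau\cdot\bpi$.

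\emph{Decoding.} The decoder is Algorithm~\ref{alg:decode}. The subsequence read in its first step is $\btau$ with at most $u$ deletions, so $\btau$ is recovered correctly. Renaming commutes with the deletion of positions. Hence $\by'$ is an output of the channel on input $\bpi$, and $\bpi$ is among the $n^{O(u)}$ candidates in the third step. Any other candidate $\bsigma$ has a common output with $\bpi$, so $f_{\bsigma}$ is close to $f_{\bpi}$. Since $\xi$ is good for $f_{\bpi}$, Lemma~\ref{lem:separate} shows that $\bsigma$ has a different sketch. Thus the decoder recovers $\bpi$, and then $j$.

\emph{Redundancy.} There are at least $(n!/m!)\,|\cH|/2$ messages. By~\eqref{eq:m}, the redundancy is at most
\[
\log\frac{2\,m!}{|\cH|}\le\log S+(2u+1)\log m+1 .
\]
The claim now follows from~\eqref{eq:S}.
\end{IEEEproof}

\begin{algorithm}
\KwInput{A channel output $\by$}
\KwOutput{The message $(\bpi,j)$}
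Read the subsequence of $\by$ on the symbols $[m]$. Find the unique $\btau\in\cT$ that contains it, and read the table $\xi$ and the sketch value from the tag of $\btau$.

Rename $\tau_i$ as $i$ in $\by$, for all $i\le m$, to obtain $\by'$.

List all permutations from which the channel can produce $\by'$. Let $\bpi$ be the one whose successor map has the stored sketch value under $\xi$.

Let $j$ be the rank of $\xi$ among the tables of $\cH$ that are good for $f_{\bpi}$.
\caption{Decoding algorithm}\label{alg:decode}
\end{algorithm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:codes}]
By Lemma~\ref{lem:ulam}, we may apply Lemma~\ref{lem:encode} with $k=2t$, $\ell=2$ and $u=t$. For (a), take $R=\lceil1/\varepsilon\rceil$ and the family of Lemma~\ref{lem:family}(a). For (b), take $R=\lceil\log N\rceil$ and the family of Lemma~\ref{lem:family}(b).
\end{IEEEproof}

The degree of the polynomial running time depends on $t$, and in part (a) also on $\varepsilon$.

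\section{Permutation Codes for Correcting Multiple Bursts of Deletions}\label{sec:burst}
A burst of length at most $b$ deletes at most $b$ consecutive symbols. After at most $t$ such bursts, the deleted positions of the original word form at most $t$ intervals, of total length at most $u=tb$. We correct every deletion pattern with these two properties.

\begin{theorem}\label{thm:burst}
Fix $t,b\ge1$. Both parts of Theorem~\ref{thm:codes} hold, with the same coefficients of $\log n$, for permutation codes correcting at most $t$ bursts of length at most $b$.
\end{theorem}
\begin{IEEEproof}
Let $\bpi\ne\bsigma$ have a common output. Then the same set $T$ of symbols was deleted from both, and~\eqref{eq:cover} holds. The symbols of a deleted interval of $\bpi$, together with their cyclic predecessor, form a $(u+1)$-patch of $f_{\bpi}$. So at most $t$ such patches cover $T\cup f_{\bpi}^{-1}(T)$. Each element of $f_{\bsigma}^{-1}(T)\setminus T$ immediately precedes a deleted interval of $\bsigma$, so there are at most $t$ of them. Cover these by singletons. By symmetry, $f_{\bpi}$ and $f_{\bsigma}$ are $(2t,u+1)$-close. Apply Lemmas~\ref{lem:family} and~\ref{lem:encode} as in the proof of Theorem~\ref{thm:codes}.
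\end{IEEEproof}

The burst length thus affects only the lower-order term, whereas the coefficient in~\cite{wang} is $2t+tb-1$.

\section{Multipermutation Codes for Correcting $t$ Deletions}\label{sec:multi}
Let $r$ divide $n$, and let $\cM_n^r$ be the set of words of length $n$ in which each symbol of $[n/r]$ occurs exactly $r$ times. The redundancy of a code $\cC\subseteq\cM_n^r$ is $\log(|\cM_n^r|/|\cC|)$. We treat bursts directly. The case $b=1$ gives $t$ arbitrary deletions.

\begin{theorem}\label{thm:multi}
Fix $r,t,b\ge1$. Both parts of Theorem~\ref{thm:codes} hold, with the same coefficients of $\log n$, for codes in $\cM_n^r$ correcting at most $t$ bursts of length at most $b$.
\end{theorem}

We lift $\bx\in\cM_n^r$ to a permutation by numbering the occurrences of each symbol, as is also done in~\cite{wu}. The $j$-th occurrence of $a$ receives the label $(a-1)r+j$. The lift is injective, and we write $f_{\bx}$ for its successor map. A deletion may renumber distant occurrences of the deleted symbol. To account for this, we now let $\gamma$ permute the $r$ labels of each symbol cyclically and fix $N$. Lemma~\ref{lem:count}, Lemmas~\ref{lem:canonical}--\ref{lem:family} and their proofs are valid for any $\gamma$.

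\begin{lemma}\label{lem:multi}
Let $u=tb$. If distinct $\bx,\bx'\in\cM_n^r$ have a common output $\by$ under at most $t$ bursts of length at most $b$, then $f_{\bx}$ and $f_{\bx'}$ are $(2t,2ru)$-close.
\end{lemma}
\begin{IEEEproof}
Write $f=f_{\bx}$ and $g=f_{\bx'}$. Let $B$ be the set of symbols that occur fewer than $r$ times in $\by$, and let $T$ be the set of all labels of symbols in $B$. Removing the symbols of $B$ from $\bx$ and from $\bx'$ gives the same word. So removing $T$ from the two lifts gives the same sequence. As in~\eqref{eq:cover},
\[
D(f,g)\subseteq T\cup f^{-1}(T)\cup g^{-1}(T).
\]

For a deleted interval $I$ of $\bx$, let $T_I$ be the set of all labels of the symbols that occur in $I$. The labels at the positions in $I$ form a path in $\Gamma_f$, and $\gamma$ connects the labels of each symbol. Hence $T_I\cup f^{-1}(T_I)$ is a $2ru$-patch of $f$. Every symbol of $B$ occurs in some deleted interval of $\bx$. So at most $t$ such patches cover $T\cup f^{-1}(T)$.

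Now let $v\in g^{-1}(T)\setminus T$. Then $v$ is the end marker $N$, or it labels a letter that survives in both words and occupies the same position of $\by$. If the letter following $v$ in $\bx'$ is deleted, then $v$ immediately precedes a deleted interval of $\bx'$. There are at most $t$ such $v$, and we cover them by singletons. Otherwise, the letter following $v$ in $\by$ is a symbol of $B$. The letter following $v$ in $\bx$ is then either this letter or a deleted letter. In both cases $f(v)\in T$, so $v$ is already covered.

Thus $2t$ patches of $f$ cover $D(f,g)$. The argument for $g$ is symmetric.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:multi}]
We repeat the construction of Lemma~\ref{lem:encode} with $k=2t$, $\ell=2ru$ and the maps $f_{\bx}$. Only the storage of the tag needs to be adapted.

Call $\bx$ normalized if the first occurrences of $1,\dots,m$ come in increasing order. Each orbit under renaming of these symbols has $m!$ words, exactly one of which is normalized. So there are $|\cM_n^r|/m!$ normalized words. They can be ranked in polynomial time. Indeed, suppose that exactly $i$ of the symbols $1,\dots,m$ have appeared in a prefix of a normalized word. Then the number of its normalized completions is the multinomial coefficient of the remaining letters, divided by $(m-i)!$.

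If $\bx$ is normalized, the first occurrences of $1,\dots,m$ in $\btau\cdot\bx$ spell $\btau$. The decoder ignores those symbols of $[m]$ that occur fewer than $r$ times in the received word, and lists the others in order of first occurrence. The result is $\btau$ with at most $u$ deletions, from which it recovers $\btau$. It then undoes the renaming and lists the $n^{O(u)}$ possible inputs. By Lemmas~\ref{lem:multi} and~\ref{lem:separate}, only $\bx$ has the stored sketch. The redundancy calculation is unchanged, with $|\cM_n^r|$ in place of $n!$.
\end{IEEEproof}

For $b=1$, this replaces the coefficient $2(r+2)t$ of~\cite{wang} by $2t-1$.

\section{Conclusion}\label{sec:conclusion}
We lowered the redundancy coefficient of $t$-deletion permutation codes from the GV value $2t$ to $2t-1$, with polynomial-time encoding and decoding. The same coefficient holds for bursts of bounded length and for multipermutations of bounded multiplicity. The main tool is a canonical partition that confines every surviving conflict to a small class.

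Whether the sphere-packing coefficient $t$ is attainable for every $t$ is not settled here. Our argument needs each symbol to take part in less than one collision on average, and this is exactly what limits the saving to one factor of $n$. A larger saving therefore seems to require a hash with algebraic structure. It would also be useful to remove the randomness from Theorem~\ref{thm:codes}(b), and to reduce the running time to a polynomial whose degree does not depend on $t$.

\end{document}
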